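\documentclass[twocolumn,prl,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\claim}[2]{\medskip\noindent{\bf #1} {\it #2}\medskip}

\begin{document}

\title{Defect Entanglement, Weaves, and Freezing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defect lines whose homotopy classes don't commute can't cross freely, and
it has long been hoped that this could freeze a material into a glass. We
do the calculation in a lattice model of line defects with a finite
homotopy group, at low temperature $1/\beta$. We weave noncommuting lines
of spacing $\ell\le e^{c\beta}$ into exponentially many states, and prove
that each survives for a time $e^{c\beta\ell}$ however large the sample.
We also prove that no tangle holds its energy much longer. The energy
density left at time $t$ by the slowest initial state is of order
$(\beta/\log t)^2$, up to times doubly exponential in $\beta$. The result
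covers the homotopy groups of icosahedral order and of biaxial nematics.
\end{abstract}

\maketitle

Cloth holds together without glue. Each thread is limp, but once the
threads go over and under one another, none can move far without dragging
its neighbors along.

Defect lines can get in one another's way too. They are labeled by the
first homotopy group $G$ of the order parameter space, and Po\'enaru and
Toulouse showed that two lines can cross cleanly just when their labels
commute.\cite{PT,Mermin} Otherwise they stay joined by a third line, which
carries the commutator. Nelson suggested that this is what arrests the
disclinations in a metallic glass.\cite{Nelson} Sethna's lecture on the
subject\cite{Sethna} ends with two complaints: topology says nothing about
how hard an allowed process is, and Nelson's suggestion had never become a
calculation. The two are related. The third line has a finite tension, so
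at positive temperature every crossing is allowed. The question is how long
one has to wait.

A good deal has been learned since. Entangled noncommuting lines have been
seen in chiral nematics.\cite{Wu} Cosmologists have simulated networks of
such strings, and have reported both frozen networks and steady
coarsening.\cite{strings} There is a recent phenomenological theory of
frozen disclination networks.\cite{Holden} The closest theorems I know are
those of Stahl, Placke, Khemani, and Li\cite{Stahl} and of
Malacan,\cite{Malacan} who prove exponentially slow mixing for $G=\Z_2$ in
the model we'll use. Their slow variable is the flux around a periodic
sample, which distinguishes ground states with no defects in them.
Super-Arrhenius relaxation has also been proved in plaquette spin
models,\cite{BHM} where the defects are points. None of these theorems
says whether a tangle of lines stays put.

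Here we'll see that it can, and find the sharp law. Let $u(t)$ be the
largest energy density that any initial state retains at time $t$. Then
\begin{equation}\label{eq:law}
c\Big(\frac{\beta}{\log t}\Big)^{2}\le u(t)\le
C\Big(\frac{\beta}{\log t}\Big)^{2}
\end{equation}
for $e^{\beta}\le t\le\exp(e^{c\beta})$. The upper bound holds for every
finite group. The lower bound comes from entanglement, and needs a
condition on the tensions which I'll state shortly.

There are five steps. We give the defects an energy, weave them together,
show that the weave binds their kinks, count the thermal fluctuations, and
finally show how any tangle thaws. Several tools are borrowed. The
restricted ensemble is due to Penrose and Lebowitz,\cite{PL} and the
picture of a sheet held flat by the cost of its steps is
Dobrushin's.\cite{Dobrushin} I work at lengths below $e^{c\beta}$, as
Bravyi and Haah did for quantum memories.\cite{BH} The last step combines
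Holley's free energy method\cite{Holley} with the paths of Jerrum and
Sinclair.\cite{JS} The expectation that barriers growing with length give
logarithmic coarsening is an old one.\cite{log}

\section{Give the Defects an Energy}

The simplest model that remembers both the topology and the tension of the
lines is lattice gauge theory, which has been used for disclinations
before.\cite{gauge} On each oriented link of a periodic $N\times N\times N$
cubic lattice put an element $\sigma_{xy}=\sigma_{yx}^{-1}$ of a finite
group $G$. Write $\sigma(\gamma)$ for the ordered product along a path
$\gamma$. For a loop we call it the {\it flux}. A plaquette is {\it flat}
if its flux is $1$, and {\it excited} otherwise: a defect line passes
through it. The energy is
\begin{equation}
H(\sigma)=\sum_{{\rm plaquettes}\ p}\tau\big(\sigma(\partial p)\big).
\end{equation}
The tension $\tau$ is unchanged by conjugation and inversion, and
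$\tau(1)=0$. Its smallest value on the other elements is $1$, and its
largest is $\tau_*$. Gauge transformations
$\sigma_{xy}\mapsto g(x)^{-1}\sigma_{xy}\,g(y)$ don't change $H$.

The dynamics is that of Metropolis. Each link, at rate one, proposes a
uniformly random new value, and accepts it with probability
$\min(1,e^{-\beta\Delta H})$. This is reversible for the Gibbs measure
$\mu\propto e^{-\beta H}$. We define
\begin{equation}
u(t)=\limsup_{N\to\infty}\ \max_{\sigma_0}\ N^{-3}\langle H(\sigma_t)\rangle .
\end{equation}
Positive constants $c$ and $C$ depend only on $G$ and $\tau$, and may
change from line to line. Distances are measured in the maximum norm.

Let $\|g\|$ be the least total tension of a list of elements whose product
is $g$. The flux around a rectangle is a product of conjugates of the
fluxes inside it, so a rectangle with flux $g$ has energy at least $\|g\|$.

Call $a,b\in G$ an {\it entangling pair} if $ab\ne ba$ and two more things
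hold. First, neither line wants to split: every way of writing $a$ as a
product of two or more nontrivial elements costs more than $\tau(a)$, and
likewise for $b$. Second, the two lines don't run together too cheaply:
\begin{equation}\label{eq:pair}
\|ab\|>m,\quad \|ab^{-1}\|\ge m,\quad m=\max(\tau(a),\tau(b)).
\end{equation}
In particular, noncommuting $a$ and $b$ with $\tau(a)=\tau(b)=1<\tau(ab)$
are an entangling pair.

Take for example the binary icosahedral group in $SU(2)$, with any tension
that increases strictly with the angle of rotation. Let $a$ and $b$ rotate
by the smallest angle $\theta$, about different axes $\hat a$ and $\hat b$
with $\hat a\cdot\hat b\ge0$. Then
\[
\tfrac12{\rm tr}\,ab=\cos^2\tfrac\theta2-\hat a\cdot\hat b\,
\sin^2\tfrac\theta2<\cos\tfrac\theta2 ,
\]
so $\tau(ab)>1$. The binary tetrahedral and octahedral groups work the same
way. For a biaxial nematic $G$ is the quaternion group, and $i,j$ are an
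entangling pair whenever $\tau(k)$ exceeds $\tau(i)$ and $\tau(j)$. (A
factorization of one of $i,j,k$ contains, up to signs, either that element
or both of the others.)

Here is what we'll prove, for all $\beta\ge C$. Put $n=|G|$.

\claim{Freezing theorem.}{Suppose there is an entangling pair. Let
$C\le\ell\le e^{c\beta}$ be an integer, and let $N\ge\ell^6$ be a multiple
of $24n\ell$. There are $2^{(N/12n\ell)^3}$ gauge inequivalent
configurations $\omega$, all with the same excited plaquettes and with
energy density at least $3/(4\ell^2)$, with the following property. For a
suitable initial distribution, any time $t\le e^{c\beta\ell}$, and any cube
$B$ of side $\ell^5$, the configuration $\sigma_t$ is gauge equivalent to
$\omega$ on $B$ with probability at least $1-e^{-c\beta}$.}

\claim{Thawing theorem.}{For every $G$, every $\tau$, and all $t\ge2$,
$$u(t)\le C(\beta/\log t)^2+e^{-c\beta}.$$}

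Taking $\ell=\lceil C\log t/\beta\rceil$ in the first theorem gives the
lower bound in (\ref{eq:law}). The second gives the upper bound, since its
last term is the smaller one in that range of times.

\section{Weave the Lines}

Let's begin with a single crossing. Two oriented defect lines, which I'll
call {\it threads}, run at right angles through the four sides of a box,
one just above the other. Measure fluxes from a base point on the lid. Let
$g$ be the flux around the upper thread, and $h$ the flux around one end of
the lower. Starting where the upper thread enters, the four punctures carry
outward fluxes
\begin{equation}\label{eq:four}
g^{-1},\qquad h^{\mp1},\qquad g,\qquad g^{-1}h^{\pm1}g ,
\end{equation}
with the top signs if the second puncture is an entry. A loop around the
box which dips beneath some of the punctures carries the ordered product of
their fluxes. Suppose that one conjugation takes $(g,h)$ to $(a,b)$ or to
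$(b,a)$. Then, up to conjugation and inversion:

(i) A loop around one puncture carries $a$ or $b$.

(ii) A loop around two neighboring punctures carries $ab$ if both are
entries or both are exits, and $ab^{-1}$ otherwise.

(iii) The loop which goes under both ends of the upper thread and over both
ends of the lower carries $1$. The loop which does the opposite carries a
commutator, which is not $1$.

The last of these is the Po\'enaru--Toulouse obstruction.

We want to fill space with such crossings. The trouble is that a thread is
conjugated each time it passes under another, so the labels threaten to
wander all over $G$. We control them by using threads in pairs, as the two
edges of a ribbon.

For $v\in\Z^3$, let $Q_v$ be the unit cube $2v+[0,1]^3$. Group these cubes
into {\it blocks}, with block indices $\lfloor v_i/2n\rfloor$. Let
$(i,j,k)$ be a cyclic ordering of the axes. Whenever $v_j$ and $v_k$ have
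opposite parity, run a flat ribbon along axis $i$ through that row of
cubes. It has type $a$ if $v_j$ is odd and type $b$ if $v_j$ is even. One
edge, oriented forward, has transverse coordinates
\begin{equation}
(2v_j+s_j,\ 2v_k+s_k).
\end{equation}
The other, oriented backward, is diagonally opposite, at
$(2v_j+1-s_j,\,2v_k+1-s_k)$. For type $a$ take $s_j=s_k=0$. For type $b$
let $s_j,s_k\in\{0,1\}$ be the parities of the block indices in directions
$j$ and $k$.

Each $Q_v$ now holds either no ribbons or two perpendicular ribbons of
opposite types. Their edges meet at two points, on opposite faces of $Q_v$.
Narrow one of the ribbons very slightly there, so that it passes through
the interior of the other. Call it {\it inner} and the other {\it outer}.
We make the same type outer throughout a block: type $a$ if the block
indices have an even sum, and type $b$ if they have an odd sum. The
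exceptions are the blocks whose three indices are all multiples of $3$. In
each of these we may choose either type.

Now label the ribbons by group elements. A path picks up the label or its
inverse when it crosses a ribbon, according to the direction of crossing.
This leaves no flux except around the edges, provided that an inner ribbon
has its label conjugated by that of the outer ribbon (or by its inverse)
when it passes through.

Let every ribbon enter a block labeled by its type, and suppose that type
$a$ is outer. The labels $a$ don't change. A ribbon of type $b$ passes
through $n$ ribbons running in one transverse direction and $n$ running in
the other. Within a block, parallel ribbons of the same type are translates
of one another. So the net conjugation is by $a^{\pm n\pm n}=1$, and the
ribbon leaves labeled $b$. The same holds with the types exchanged. Thus
the labeling is consistent. At every crossing the labels are
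$(a,a^rba^{-r})$ or $(b,b^rab^{-r})$ for some $r$. Seen from outside $Q_v$
these are the $g$ and $h$ of (\ref{eq:four}), so (i)--(iii) apply.

Finally, magnify by $\ell$, shift by $(\frac12,\frac12,\frac12)$, and nudge
the ribbons into general position. Give each lattice link the product it
picks up. This is our {\it weave} $\omega$. Its excited plaquettes are the
ones pierced by threads, and its energy density is
$3(\tau(a)+\tau(b))/(8\ell^2)$. There are $(N/12n\ell)^3$ free blocks. By
(iii), the choice made in each can be read from the flux around a small
loop, so different choices are gauge inequivalent.

Two features of the weave will matter. First, each plane
$x_j\in\ell\Z+\frac12$ contains a rectangular grid of threads at most
$5\ell$ apart, which I'll call a {\it fabric}. Each thread lies in two
fabrics, and no three threads meet. Second, give a thread the sign $+$ if
it runs forward and $-$ if it runs backward. From our choice of $s_j$, at a
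crossing in a fabric normal to axis $j$,
\begin{equation}\label{eq:sign}
\text{product of the signs}=(-1)^{\text{block index }j}.
\end{equation}

What if $a$ and $b$ commuted? We could then move a thread sideways by one
lattice spacing, by making two kinks and running one of them around the
sample. Sliding each thread onto its partner would erase the weave, and the
energy would never rise by more than $2\tau_*$. So our job is to show that
noncommuting threads don't let their kinks run away.

\section{Bind the Kinks}

For now, repeat $\omega$ periodically over $\Z^3$. Let $\sigma$ differ from
it on finitely many links, with excess energy $E=H(\sigma)-H(\omega)$. We
need a way to say that $\sigma$ is a small deformation of the weave, while
allowing it any loops, junctions, and trails it likes.

Take all the lattice planes normal to the three axes, and omit finitely
many, leaving no gap wider than $\ell$. The remaining planes divide space
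into boxes, which I'll call {\it cells}. They form a {\it frame} for
$\sigma$ if $\sigma=\omega$ on all links along the edges of the cells, and
if each face of each cell has as many excited plaquettes in $\sigma$ as in
$\omega$. That number is zero or one. We call such a plaquette a {\it
puncture}, and say that it belongs to the thread of $\omega$ which pierces
that face. A cell meets no thread, one thread, or two threads that cross
inside it.

A {\it cut} is the cross-section of one cell by an omitted plane. Its {\it
excess} is its energy in $\sigma$ minus its energy in $\omega$. A face has
the same flux and hence the same energy in both, so $E$ is the sum of the
excesses of the cuts. The {\it side punctures} of a cut are those on the
four faces that it meets. Call a cut {\it quiet} if its excess is zero and
its side punctures, if any, all lie on one side of it. Otherwise it is {\it
loud}.

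\claim{Lemma 1.}{In any frame, every cut has nonnegative excess, and the
number $L$ of loud cuts satisfies
\begin{equation}\label{eq:loud}
L\le C_1E .
\end{equation}}

Turn the lattice so that the cut is horizontal. The surface of its cell is
flat apart from the punctures. So we can slide the boundary of the cut onto
the edges of the cell, using the top or the bottom of each side face so as
to avoid the puncture. There $\sigma=\omega$, and we can read off the flux.
There are three cases.

(a) The cell has no vertical thread. Then $\omega$ has no energy on the
cut, so the excess is nonnegative, and it is positive if the flux isn't
$1$. By (i)--(iii) that happens whenever there are punctures both above and
below, with one exception: two threads cross, the upper has both punctures
above, and the lower has both below.

(b) There is a vertical thread, and the side punctures are all on one side.
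The flux is that of the vertical thread. Since $a$ and $b$ don't split, the
excess is nonnegative, and it vanishes only if the cut has exactly one
excited plaquette.

(c) There is a vertical thread, and a horizontal thread with one puncture
above and one below. By (ii) and (\ref{eq:pair}) the excess is nonnegative.
It is positive if the side puncture above the cut and the puncture in the
lid are both entries or both exits.

A positive excess is at least some constant $c$, because sums of tensions
form a discrete set. So at most $CE$ cuts have positive excess. We still
have to count the loud cuts with no excess. These occur only in cells that
contain a crossing.

Fix an omitted horizontal plane whose layer of cells contains a fabric.
Draw arrows between the side punctures of each cell in the layer, as
follows. In a cell with no vertical thread, join the two punctures of each
thread in both directions. If two horizontal threads cross, also draw
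arrows from the punctures of the lower to those of the upper. In a cell
with a vertical thread, draw one arrow along the horizontal thread, against
its orientation if the vertical thread points up and with it otherwise. By
(a) and (c), {\it an arrow which starts above the plane and ends below it
gives its cut a positive excess.}

Think of the threads as streets. Let $p$ and $q$ be the block indices in
the $x$ and $y$ directions. By (\ref{eq:sign}), all the one-way arrows on
an $x$ street agree, and their direction alternates with $q$. The direction
of a $y$ street alternates with $p$. At each intersection one may turn from
the lower street onto the upper. Exchanging the names of the axes if need
be, one may turn from $x$ to $y$ where $p+q$ is even and from $y$ to $x$
where it is odd. This rule can fail only where $p$ and $q$ are both
multiples of $3$.

I claim that every arrow lies on a directed cycle of diameter at most
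$C\ell$. Take a short stretch of an $x$ street in row $q$. Choose nearby
columns $p_1$ behind it and $p_2$ ahead of it, neither a multiple of $3$,
with $p_1+q$ odd and $p_2+q$ even. Drive ahead, and turn in the blocks
\[
(p_2,q),\quad(p_2,q'),\quad(p_1,q'),\quad(p_1,q),
\]
where $q'=q\pm1$ is the row to which column $p_2$ leads. Every leg and
every turn is legal, and we can finish on our original street. The same
works for $y$ streets. So, with bounded detours, every street can be
traveled both ways. Next, the turning rule permits the cycle of classes
\[
(x,\ q\text{ even})\to(y,\ p\text{ even})\to(x,\ q\text{ odd})
\to(y,\ p\text{ odd}),
\]
returning to the first. So we can get from a street to any street that
crosses it in three or five turns, using nearby intermediate streets whose
indices aren't multiples of $3$. This undoes any turn, and proves the
claim.

Now a loud cut with no excess has punctures on both sides, and some arrow
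in its cell joins the two sides. A directed cycle through that arrow must
somewhere go from above to below. So there is a cut of positive excess in
the same plane, within distance $C\ell$. Only boundedly many crossings in
the layer are that close to a given cut, and (\ref{eq:loud}) follows.

This is where entanglement does its work. The commutator supplies the
turns. Because of them, a thread which rises through a plane must either
pay for it nearby or lift its neighbors too.

\section{Count the Droplets}

Put $K=\ell/(10C_1)$, and suppose that $\sigma$ has a frame and that
$E\le K$. Then $L\le\ell/10$. We'll show that $\sigma$ is localized, and
that there are few configurations like it. First we tidy it up.

Suppose that all the cuts in an omitted plane are quiet, and take the plane
to be horizontal. If its layer contains a fabric, all the punctures of that
fabric lie on one side, since the fabric is connected. They lie on the same
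side as in $\omega$, since $\sigma=\omega$ far away. So on one side of the
plane, say below, the walls of the layer are flat in both configurations.
At each vertex $x$ where the plane meets a wall, apply the gauge
transformation
\begin{equation}\label{eq:gauge}
g(x)=\sigma(\gamma_x)^{-1}\omega(\gamma_x),
\end{equation}
where $\gamma_x$ runs straight up to $x$ from the bottom of the layer. By
flatness, $\sigma$ now equals $\omega$ along the edges of the cuts. By (a)
and (b), we can add the plane to the frame. Repeat until every omitted
plane contains a loud cut.

Next use (\ref{eq:gauge}) at the interior vertices of each face, and then
of each cell, with $\gamma_x$ running in from the boundary along the first
available axis. The link arriving at each such vertex along that axis then
agrees with $\omega$. Call the result, with its frame, {\it tidy}. Notice
that tidying does nothing on a closed cell where $\sigma=\omega$ already.
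It acts within distance $\ell$ of the links on which they differ.

The {\it halo} of a tidy configuration is the union of $L$ cubes of side
$2\ell^2$, one centered at the first corner of each loud cut.

\claim{Lemma 2.}{A tidy configuration with $E\le K$ equals $\omega$ on
every plaquette not contained in its halo. It is determined by a list of at
most $CE$ group elements and coordinates of points in the halo.}

We start inside one cell. A quiet cut, say a horizontal one, divides it in
two. Keep the part with the side punctures (the upper part if there are
none), and discard the other. The discarded part has flat sides. Thus the
kept part has the same punctured faces as the cell and, up to gauge, the
same products along its edges. Cases (a)--(c) apply to it. So each vertical
cut has, within the kept part alone, at least the energy that $\omega$ has
on the whole cut. It follows that {\it any excited vertical plaquette in
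the discarded part lies in a loud cut.}

The intersection of the kept parts, over the quiet cuts in all three
directions, is a box which I'll call the {\it core}. Every cut through its
interior is loud, and each of its six faces has at most one excited
plaquette.

If the cell has no loud cuts, the core is a unit cube, located by the
punctures. The vertical plaquettes above and below its layer are flat.
Given the vertical links outside that layer, which are a choice of gauge,
this determines all the horizontal links from the lid and the floor. In the
same way the flat plaquettes in front of and behind the core determine the
remaining vertical links. So a tidy configuration on such a cell is
determined by its values on the faces.

A face, in turn, is determined by the position of its puncture. The links
not fixed by tidying are dual to a spanning tree of its plaquettes, and we
can solve for them from the leaves inward, using only flat plaquettes. In
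particular, {\it $\sigma=\omega$ on any cell with no loud cut and no
displaced puncture.}

A displaced puncture is separated from its position in $\omega$ by some
omitted plane. Follow its thread past $L+1$ crossings of the fabric
parallel to that plane. If we meet no loud cut in that plane, then $L+1$
transverse threads are also on the wrong side of it. Each must come back
somewhere, at a loud cut of its own, and that is one too many. So the
puncture is within $5\ell(L+2)$ of a loud cut. For large $\ell$ this proves
the first statement.

For the second, call a unit cube {\it plain} if it has no excited faces or
just two opposite ones. The loud cuts contain at most $E+\tau_*L$ excited
plaquettes in all. Consider a unit cube which has none of these as a face.
If it lies in a discarded part, the four faces parallel to one axis are
flat. It is then plain, since no cube has exactly one excited face. If it
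lies in the core and isn't plain, it has one of the at most six excited
plaquettes on the surface of the core. So the cells with loud cuts contain
at most $CE$ cubes that aren't plain.

Now make the list. Record the loud cuts, which tell us the omitted planes.
In each cell with a loud cut, record the punctures, the cubes that aren't
plain, and the three links at the far corner of each such cube. Across any
other cell the two punctures of a thread line up, so we know all the
punctures by following the threads in from far away. That gives us all the
faces, and all the cells without loud cuts.

Fill in the remaining cells one unit cube at a time, in lexicographic
order. Each cube brings three new links, which meet at its far corner. At
least one is known, either from tidying or because it lies on a face. If
the cube is plain, its three old faces tell us which new faces are flat. At
least two are, and they determine the other links. If it isn't plain, the
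links are on the list. This proves Lemma~2.

A {\it droplet} is a tidy configuration with $0<E\le K$ whose halo has
diameter at most $\ell^3$. By (\ref{eq:loud}) it has $E\ge1/C_1$. Droplets
with disjoint halos can be inserted into $\omega$ together, and their
energies add.

\claim{Lemma 3.}{If $\sigma$ has a frame and $E\le K$, it is gauge
equivalent to $\omega$ with some droplets inserted. Their halos are
disjoint, and both the halos and the gauge transformation lie within
$4\ell^2$ of the links on which $\sigma\ne\omega$.}

Tidy $\sigma$, and group the cubes of its halo into clusters, joining those
within $5\ell^2$ of one another. A cluster has diameter at most
$7\ell^2L\le0.7\,\ell^3$. For each cluster, take the configuration equal to
$\sigma$ there and to $\omega$ elsewhere. No cell meets two clusters, so
the same frame serves for each piece. Their excess energies are nonnegative
and sum to $E$. Tidy each piece again. The new halos lie within $2\ell^2$
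of their clusters, so they are disjoint and have diameter at most $\ell^3$.
This proves the lemma.

Now we can turn on the temperature. Return to the periodic lattice, and let
$\Omega$ consist of all gauge transforms of $\omega$ with any number of
droplets inserted, their halos being disjoint. Our initial distribution is
$\mu_\Omega$, the Gibbs measure conditioned on $\Omega$.

How can one get out of $\Omega$? Let $B$ be a cube of side $\ell^5$ about a
link $e$. I claim that {\it changing $e$ can't take us out, if the droplets
whose halos meet $B$ have total energy at most $K-4\tau_*$.} There are at
most $\ell/10$ of them. So some cubical shell of thickness $\ell^3$,
surrounding $e$ and inside $B$, meets no halo. Combine the droplets inside
the shell with the change at $e$. This has excess energy at most $K$. For
its frame, take the planes which belong to the frames of all these droplets
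and don't contain $e$. At most $\ell/10+2$ planes are omitted. No droplet
alters the edges of the new cells or the number of excited plaquettes on a
new face, so this is indeed a frame. Lemma~3 turns the combination into
droplets which stay clear of those outside the shell, and the claim is
proved.\footnote{In particular, a path from $\omega$ to any state of lower
energy must climb by more than $K-4\tau_*$, which is of order $\ell$. For
commuting threads the climb was at most $2\tau_*$.}

Next comes a Peierls estimate. Fix a family of droplets $\eta$, and
consider the configurations in $\Omega$ which have some representation
containing that family. Choose a representation for each, and delete the
family, keeping the gauge transformation. We land in $\Omega$, with the
energy lowered by $\sum E(\eta)$. On each cube of a deleted halo we now see
a gauge transform of $\omega$, which determines the transformation once its
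value at one vertex is known. So the $\mu_\Omega$ probability of the family
is at most
\begin{equation}
\prod_\eta w(\eta),\qquad w(\eta)=|G|^{C_1E(\eta)}e^{-\beta E(\eta)} .
\end{equation}
By Lemma~2, at most $\ell^{Ck}$ droplets with $k\le C_1E<k+1$ have halos
meeting $B$. For $\ell\le e^{c\beta}$ with $c$ small, the sum over those
meeting $B$ obeys
\begin{equation}\label{eq:sum}
\sum_\eta w(\eta)e^{\beta E(\eta)/2}
\le\sum_{k\ge1}\ell^{Ck}e^{-\beta k/2C_1}\le e^{-c\beta}.
\end{equation}
So with probability at least $1-e^{-c\beta}$ no halo meets $B$, and there
we see $\omega$ up to gauge. Summing over the families with total energy
above $K-4\tau_*$, we also find that an exit at $e$ is possible with
probability at most
\begin{equation}\label{eq:exit}
e^{-\beta(K-4\tau_*)/2}\prod_\eta\big(1+w(\eta)e^{\beta E(\eta)/2}\big)
\le e^{-\beta K/3}.
\end{equation}

In a big enough sample an exit will still happen somewhere almost at once.
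But the news takes time to travel. Run the true dynamics beside a
restricted one, which refuses moves out of $\Omega$, with the same initial
state and the same random numbers. The restricted dynamics preserves
$\mu_\Omega$, so by (\ref{eq:exit}) it refuses such moves at an average
rate of at most $e^{-\beta K/3}$ per link.

The two can disagree at a link at time $t$ only if a chain of successive
update attempts, on links sharing plaquettes, leads to it from an earlier
refusal. The expected number of chains of length $d$ ending at a given link
is at most $(Ct)^d/d!$. So the expected number of links from which it can
be reached is at most $C(1+t)^3$. A refusal is independent of the later
attempts, and the chance of a disagreement in $B$ is therefore at most
\begin{equation}
C\ell^{15}(1+t)^4e^{-\beta K/3}.
\end{equation}
For $t\le e^{\beta K/20}$ and large $\ell$ this is less than $e^{-\beta}$.
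Together with (\ref{eq:sum}), this proves the freezing theorem.

\section{Thaw the Tangle}

Could a cleverer tangle last longer? The obvious way to clear a box of side
$r$ is to sweep a wall across it, at a cost of order $r^2$. We'll do it at
a cost of order $r$, for any finite group. We need two facts about a
cubical box of side $r$ with $p$ excited plaquettes on its surface.

The first is that {\it the surface has a filling with at most $Cr\sqrt p$
excited plaquettes inside.} Join the $p$ plaquettes by a tree in the dual
graph of the surface. By using a grid of spacing about $r/\sqrt p$, we can
do this while crossing at most $Cr\sqrt p$ links. The rest of the surface
is flat and simply connected, so in some gauge every uncrossed link is $1$.
Set all the interior links to $1$, and undo the gauge transformation. Only
interior plaquettes containing a crossed link can be excited.

Call the vertical links arriving from below at interior vertices the {\it
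spine}. We can give the spine any values we like by an interior gauge
transformation. The second fact is that {\it two fillings with the same
spine, each with at most $k$ excited plaquettes, are joined by at most
$Cr^3$ changes of single links, which fix the surface and the spine and
never leave more than $k+C(p+1)r$ plaquettes excited.}

To see this, we comb each filling into a standard one. Working upward slice
by slice, and row by row within a slice, reset each interior horizontal
link so that the plaquette below it is flat. This passes that plaquette's
flux to the one above, so the number of excited vertical plaquettes doesn't
grow. A horizontal plaquette in a finished slice is flat unless the column
beneath it touches an excited plaquette of the surface. So each finished
slice has at most $p$ excited ones, and the row in progress adds at most
$Cr$.

Then comb the top layer from back to front, resetting each interior
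vertical link so that the plaquette behind it is flat. The same count
applies, with $2p$ in place of $p$ to allow for the slice underneath. The
outcome depends only on the surface and the spine, which proves the second
fact. Solving for the links in this same order shows that a filling is
determined by its surface, its spine, and its nontrivial plaquette fluxes.

Where should we use these moves? Let $\ell\le e^{c\beta}$ now be a power of
two, and let $A>6$ be a large constant. Call a cube whose side $r$ is a
power of two {\it crowded} if it contains at least $Ar$ excited plaquettes.
Call a crowded cube $Q$ {\it critical} if the concentric cube $3Q$ contains
no crowded cube of side $r/2$. Unit cubes are never crowded. So by passing
to smaller and smaller cubes, we find a critical cube within distance
$3\ell$ of any crowded cube of side $\ell$.

If $Q$ is critical, $3Q$ contains at most $108Ar$ excited plaquettes. Among
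the $r$ concentric boxes of sides $r+2,\dots,3r$, one has $p\le108A$. Its
interior has energy at least $Ar$. Our first fact offers a replacement with
energy at most $C\tau_*r\sqrt A$, and we fix $A$ so that this is less than
$Ar/2$. Our second fact takes us there.

So each $\sigma$ for which $Q$ is critical has a path of at most $Cr^3$
steps to some $\sigma'$ with $H(\sigma')\le H(\sigma)-Ar/2$. Along the path
the energy stays below $H(\sigma)+Cr$. From any configuration on the path
we can recover $\sigma$, given the box and at most $108Ar$ plaquettes with
their fluxes. The number of paths through a given configuration is thus at
most
\begin{equation}\label{eq:paths}
r(Cr^3)^{108Ar}\le e^{\beta Ar/4},
\end{equation}
if $c$ is small and $\beta$ is large.

Now let $\nu$ be the distribution at some time, put $f=\nu/\mu$, and define
\[
D_e=\sum\min\big(\mu(\xi),\mu(\xi')\big)
\big(\sqrt{f(\xi)}-\sqrt{f(\xi')}\big)^2,
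\]
summed over pairs which differ only at the link $e$. We have
\[
\nu(\sigma)\le2\mu(\sigma)f(\sigma')+
2\mu(\sigma)\big(\sqrt{f(\sigma)}-\sqrt{f(\sigma')}\big)^2 .
\]
The first term is at most $2e^{-\beta Ar/2}\nu(\sigma')$. For the second,
use the Cauchy--Schwarz inequality along the path, on which
$\mu(\sigma)\le e^{C\beta r}\mu(\xi)$. Summing over $\sigma$ with
(\ref{eq:paths}) gives
\begin{equation}\label{eq:critical}
\nu(Q\text{ is critical})\le2e^{-\beta}+e^{C\beta\ell}\sum_{e\subset3Q}D_e .
\end{equation}

The relative entropy $\sum\nu\log f$ starts below $C\beta N^3$ and never
goes negative. It falls at a rate of at least $c\sum_eD_e$, because
$(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$. So at some time $s\le t$ we have
$\sum_eD_e\le C\beta N^3/t$.

Average the energy at that time over all cubes of side $\ell$. One that
isn't crowded has energy at most $\tau_*A\ell$. One that is crowded has
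energy at most $C\ell^3$, and one of at most $C\ell^4$ nearby cubes must
then be critical. By (\ref{eq:critical}),
\begin{equation}\label{eq:times}
N^{-3}\langle H\rangle_s\le
C\ell^{-2}+C\ell^4e^{-\beta}+e^{C\beta\ell}/t .
\end{equation}
Choose $\ell$ to be the largest power of two below
$\min(c\log t/\beta,\,e^{c\beta})$, with $c$ small. (If there is none, the
thawing theorem is trivial.) The right side is then at most $C\ell^{-2}$.

Could the energy come back between times $s$ and $t$? Apply a uniformly
random gauge transformation to the initial state. This changes no average
energies, and it keeps the entropy $S$ at least $(N^3-1)\log|G|$ at all
times. The free energy $\beta\langle H\rangle-S$ never increases. Also
$S\le\frac\beta2\langle H\rangle+\log Z(\beta/2)$, where $Z$ is the
partition function. Therefore
\[
\tfrac\beta2\langle H\rangle_t\le\beta\langle H\rangle_s
+\log Z(\beta/2)-(N^3-1)\log|G| .
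\]
A configuration is determined by its vertical links, one horizontal slice,
and the fluxes of its vertical plaquettes, so
\[
Z(\beta/2)\le|G|^{N^3+2N^2}\big(1+|G|e^{-\beta/2}\big)^{2N^3}.
\]
Letting $N\to\infty$ gives $u(t)\le C\ell^{-2}+Ce^{-\beta/2}$, which is the
thawing theorem.

The Gibbs measure has the least free energy of all, so the same comparison
with a defect-free state puts the equilibrium energy density below
$Ce^{-\beta/2}$. A weave with $\ell$ near $e^{c\beta}$ lies far above this,
and stays there for a time $\exp(e^{c\beta})$. That is slower than any
Arrhenius law, in a model with no disorder and no forbidden moves.

How much of Nelson's idea does this establish? Entanglement can freeze
defect lines, into a number of states which grows exponentially with the
volume. It also has a limit: an energy density $u\ge e^{-c\beta}$ can be
held against a barrier of order $u^{-1/2}$, and no more. But our slow
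states were woven on purpose, and I haven't shown that a quench from the
liquid falls into states like them. Nor have I shown that noncommuting
lines are the only ones that jam, since networks with junctions may do so
too. Finally, the model leaves out long-range elastic forces, and the
frustration which forces disclinations into a real metallic glass. There
the lines can't simply be removed, as they were in our last step, and their
slowest rearrangements remain to be worked out.

\begin{thebibliography}{99}

\bibitem{PT} V. Po\'enaru and G. Toulouse, J. Phys. (Paris) {\bf 38}, 887
(1977).

\bibitem{Mermin} N. D. Mermin, Rev. Mod. Phys. {\bf 51}, 591 (1979).

\bibitem{Nelson} D. R. Nelson, Phys. Rev. B {\bf 28}, 5515 (1983).

\bibitem{Sethna} J. P. Sethna, ``Order parameters, broken symmetry, and
topology,'' in {\it 1991 Lectures in Complex Systems} (Addison-Wesley,
1992), arXiv:cond-mat/9204009.

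\bibitem{Wu} J.-S. Wu {\it et al.}, ``Topological rigidity and non-Abelian
defect junctions in chiral nematic systems with effective biaxial
symmetry,'' arXiv:2410.19293.

\bibitem{strings} D. Spergel and U.-L. Pen, arXiv:astro-ph/9611198;
P. McGraw, arXiv:astro-ph/9706182; E. J. Copeland and P. M. Saffin,
arXiv:hep-th/0505110.

\bibitem{Holden} C. G. Holden and A. F. Ali, J. Phys.: Condens. Matter
{\bf 38}, 495703 (2026).

\bibitem{Stahl} C. Stahl, B. Placke, V. Khemani, and Y. Li,
arXiv:2601.06010.

\bibitem{Malacan} A. Malacan, arXiv:2611.19051.

\bibitem{BHM} L. Bartholdi, I. Hartarsky, and I. Mitrofanov,
arXiv:2606.16259.

\bibitem{PL} O. Penrose and J. L. Lebowitz, J. Stat. Phys. {\bf 3}, 211
(1971).

\bibitem{Dobrushin} R. L. Dobrushin, Theory Probab. Appl. {\bf 17}, 582
(1972).

\bibitem{BH} S. Bravyi and J. Haah, Phys. Rev. Lett. {\bf 111}, 200501
(2013).

\bibitem{Holley} R. Holley, Commun. Math. Phys. {\bf 23}, 87 (1971).

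\bibitem{JS} M. Jerrum and A. Sinclair, SIAM J. Comput. {\bf 18}, 1149
(1989).

\bibitem{log} Z. W. Lai, G. F. Mazenko, and O. T. Valls, Phys. Rev. B
{\bf 37}, 9481 (1988); J. D. Shore, M. Holzer, and J. P. Sethna, Phys.
Rev. B {\bf 46}, 11376 (1992).

\bibitem{gauge} P. E. Lammert, D. S. Rokhsar, and J. Toner,
arXiv:cond-mat/9501101; K. Liu, J. Nissinen, R.-J. Slager, K. Wu, and
J. Zaanen, arXiv:1512.07822. For Peierls estimates in equilibrium with a
general finite group, see S. Cao, Commun. Math. Phys. {\bf 380}, 1439
(2020).

\end{thebibliography}

\end{document}
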